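\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\parindent 0mm
\parskip 6pt

\title{Positive Solutions of the Radial BPZ Equations\\
and the Classification of Multiple SLEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all positive solutions of the radial BPZ equations, for any
number $N$ of boundary points, any real bulk scaling dimension $x$ and
all $0<\kappa\leq8$. They exist if and only if $x$ does not exceed the
$N$-leg exponent. They form a simplicial cone, whose edges are labelled
by a link pattern in the punctured disc and a rate of spiralling. This
gives the complete list of locally commuting systems of radial SLEs in
this range of $\kappa$.
\end{abstract}

\section{Introduction}
\subsection{Historical overview}
A single critical interface in two dimensions is described by
Schramm-Loewner evolution (SLE) \cite{Schramm}. When there are several,
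their driving functions acquire drifts, which are logarithmic
derivatives of a partition function. In the disc this is the correlator
of $N$ curve-creating boundary operators with one bulk operator of
dimension $x$. Cardy \cite{CardyCS,Cardy} observed that it obeys $N$
second order Belavin-Polyakov-Zamolodchikov (BPZ) equations, whose sum
is the Calogero-Sutherland eigenvalue problem. Imposing the usual
boundary conditions of that model, he identified its ground state with
the $N$-leg operator, and conjectured that $N$ curves running to the
origin are driven by Dyson's Brownian motion. These curves were later
constructed by Healey and Lawler \cite{HL}, and with a spiral by Huang,
Peltola and Wu \cite{HPW}.

The equations have many other solutions \cite{DC}, and the theory of
commuting SLEs \cite{Dub,BBK} imposes no boundary conditions on them.
What it requires is that the solution be \emph{positive} and covariant
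under rotations. To classify multiple radial SLEs one must therefore
find the positive solutions. Krusell, Wang and Wu \cite{KWW} did this
for $N=2$ and $\kappa<8$, where the problem reduces to an ordinary
differential equation. For larger $N$, Feng and Wu \cite{FW} obtained
positive solutions by weighting chordal SLEs with a power of the
conformal radius. Zhang \cite{Zhang} constructed Coulomb gas solutions,
which need not be positive, and proposed that there are positive `pure'
partition functions labelled by link patterns.

The closest work to ours is that of Huang and Wu \cite{HW}. They proved
that the linear space of solutions has dimension $2^N$, and found the
dimensions of the eigenspaces of the rotation operator. For
$\kappa\leq4$ they also built positive solutions out of multiple SLEs.
These form a basis when $x$ lies below the one-leg exponent ($N$ odd) or
the two-leg exponent ($N$ even). However, those theorems do not say
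which elements of the linear space are positive, and the distinction
matters. For $N=4$ the space always has dimension 16, while we shall
find that the number of independent positive solutions is 0, 1, 2, 6 or
16, depending on $x$.

\subsection{Aims of this article}
We determine the cone of positive solutions for every $N$, every real
$x$ and all $0<\kappa\leq8$, assuming no growth condition, boundary
condition or rotational covariance (Theorem~1). This includes the
existence and positivity of the pure partition functions in the dense
phase $4<\kappa\leq8$. The list of commuting SLEs follows at once. We
also show that the link pattern of a pure solution governs which
driving functions collide (Theorem~2). Theorem~1 is false for
$\kappa>8$.

The argument rests on one estimate. When the BPZ equations are written
as a first order system, the residues at the singularities are
proportional to orthogonal projections. This implies that the current
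of the Calogero-Sutherland equation is \emph{bounded}, even where many
points collide at once. Only collisions of pairs then contribute to
Green's formula, and a maximum principle carries positivity from $N-2$
points to $N$.

Several ingredients are borrowed. The passage from Dunkl operators
\cite{Heckman,Poly} to Knizhnik-Zamolodchikov (KZ) equations is that of
Matsuo and Cherednik \cite{Matsuo,Cherednik}. For the chordal BPZ
equations, a KZ form was found by Chen, Huang and Wu \cite{CHW}, who
also used an energy estimate to exclude positive solutions at negative
spectral parameter. The idea of characterising a solution by collapsing
neighbouring points comes from the chordal theory \cite{BBK,FK,KP}, and
our maximum principle is a form of Kato's inequality \cite{Kato}.

The classification is stated in Sec.~\ref{sec:eq} and proved in
Secs.~\ref{sec:first}--\ref{sec:pos}. Sec.~\ref{sec:sle} applies it to
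SLE.

\section{The radial BPZ equations}\label{sec:eq}
\subsection{Notation}
Throughout, $0<\kappa\leq8$, $\beta=8/\kappa\geq1$ and
$b=2/\kappa=\beta/4$. The angles of the boundary points range over the
convex set
\[
X_N=\{\theta_1<\theta_2<\cdots<\theta_N<\theta_1+2\pi\}\,,
\]
and $\theta_{N+1}$ means $\theta_1+2\pi$. We write
$\partial_j=\partial/\partial\theta_j$ and
$c_{jk}=\cot\big((\theta_j-\theta_k)/2\big)$, so that
\begin{equation}\label{cot}
c_{jk}c_{kl}+c_{kl}c_{lj}+c_{lj}c_{jk}=1\,.
\end{equation}
With $h=(6-\kappa)/2\kappa$ and $c=(3\kappa-8)(6-\kappa)/2\kappa$, the
equations of \cite[Sec.~5.4.1]{Cardy} are $G_jC=xC$ for $1\leq j\leq N$,
where
\[
G_j=-\frac\kappa2\partial_j^2+\frac h6+\frac c{12}
-\sum_{k\neq j}\Big(c_{kj}\partial_k-\frac h2(1+c_{kj}^2)\Big)\,.
\]
Define
\[
\Psi_N=\prod_{j<k}2\sin\frac{\theta_k-\theta_j}2\,,\qquad
x_n=\frac{4n^2-(\kappa-4)^2}{8\kappa}\,,\qquad s_n=b\,(x_n-x)\,.
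\]
Here $x_n$ is the bulk $n$-leg exponent, and
\begin{equation}\label{sdiff}
s_N-s_n=b^2(N^2-n^2)/4\,.
\end{equation}
Cardy's solution is $C=\Psi_N^{2/\kappa}$, with $x=x_N$. Dividing by it,
that is setting $C=\Psi_N^{2/\kappa}u$, turns the equations into
\begin{equation}\label{bpz}
M_ju\equiv\partial_j^2u+b\sum_{k\neq j}c_{jk}(\partial_j-\partial_k)u
=s_Nu\qquad(1\leq j\leq N)\,.
\end{equation}
Let ${\cal S}_N$ be the space of real $C^2$ solutions at a given $x$,
with ${\cal S}_0=\mathbb R$. The sum of the equations is
\begin{equation}\label{cs}
\nabla\cdot(w\nabla u)=Ns_N\,wu\,,\qquad w=\Psi_N^\beta\,.
\end{equation}
This is elliptic. Hence solutions are real analytic, and by the strong
maximum principle a non-negative solution is either zero or strictly
positive. The generator of rotations $R=\sum_j\partial_j$ acts on
${\cal S}_N$.

\subsection{Fusion and link patterns}
By the $j$th \emph{wall} we mean the part of the boundary of $X_N$ where
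$\theta_{j+1}=\theta_j$ and no other points coincide on the circle. Near
it we use the coordinates $\delta=\theta_{j+1}-\theta_j$,
$\xi=\frac12(\theta_j+\theta_{j+1})$ and the $N-2$ remaining angles
$\theta_p$. Define the \emph{fusion map}
\begin{equation}\label{ell}
\ell_ju=-\rho^{2b}\lim_{\delta\to0}\delta^\beta\partial_\delta u\,,
\qquad\rho=\prod_p\Big|2\sin\frac{\theta_p-\xi}2\Big|\,.
\end{equation}
We show in Sec.~\ref{sec:fusion} that $\ell_ju$ exists, is independent
of $\xi$, and belongs to ${\cal S}_{N-2}$ with the same $x$. For
$\kappa<8$ this is the familiar fusion into the identity channel, since
$\Psi_{N-2}^{2/\kappa}\,\ell_ju=(\beta-1)\lim\delta^{2h}C$. At
$\kappa=8$ it extracts the coefficient of a logarithm.

Let $N=n+2m$ with $n,m\geq0$. A \emph{pattern} $\alpha$ with $n$ legs is
obtained by marking $m$ of the $N$ points with an opening bracket and
the others with a closing bracket. There are $\binom Nm$ of these. We
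call $j$ a \emph{short link} of $\alpha$ if $j$ opens and $j+1$ (mod
$N$) closes, and we write $\alpha/j$ for the pattern with this pair
deleted. Repeated deletion joins $2m$ points by non-crossing arcs in the
punctured disc, and leaves $n$ points to be joined to the origin.

Every pattern with $m\geq1$ has a short link, and different short links
are disjoint. The map $\alpha\mapsto\alpha/j$ is a bijection from the
patterns with short link $j$ onto all patterns on $N-2$ points with the
same number of legs.

\subsection{The classification}
A \emph{sector} is a pair $(n,\mu)$, where $n\in\{N,N-2,\ldots\}$ is a
number of legs and $\mu$ is a real spiral rate. It is \emph{admissible}
at $x$ if
\[
n\geq1\ \text{ and }\ x=x_n-\frac{\mu^2}{2\kappa}\,,
\qquad\text{or}\qquad n=\mu=0\ \text{ and }\ x<x_2\,.
\]
Different sectors admissible at the same $x$ have different values of
$n\mu$. Indeed $n|\mu|=\kappa n\sqrt{s_n}$ is strictly increasing in
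$n\geq1$, and if it vanishes for an even $n\geq2$ then $x=x_n\geq x_2$,
which excludes $n=0$.

{\bf Theorem 1.} {\em Let $0<\kappa\leq8$, $N\geq1$ and
$x\in\mathbb R$.

(i) For each admissible sector $(n,\mu)$ there is a unique family of
real solutions $u_{\alpha,\mu}$, labelled by the patterns with $n$ legs
on $n,n+2,\ldots$ points, with the following properties. On $n$ points
$u_{\alpha,\mu}=\exp\big((\mu/\kappa)\sum_j\theta_j\big)$, and on more
than $n$ points
\begin{equation}\label{pure}
Ru_{\alpha,\mu}=\frac{n\mu}\kappa\,u_{\alpha,\mu}\,,\qquad
\ell_ju_{\alpha,\mu}=
\begin{cases}
u_{\alpha/j,\mu}&\text{if $j$ is a short link of $\alpha$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
These pure solutions are strictly positive.

(ii) The pure solutions on $N$ points, taken over all admissible
sectors, are linearly independent. A solution $u\in{\cal S}_N$ is
non-negative if and only if
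\begin{equation}\label{cone}
u=\sum_{\alpha,\mu}\lambda_{\alpha,\mu}\,u_{\alpha,\mu}
\qquad\text{with all }\lambda_{\alpha,\mu}\geq0\,.
\end{equation}}

Thus $x_N$ is the largest dimension at which a positive correlator
exists, and there Cardy's solution is the only one, up to a factor. As
$x$ is lowered, the cone gains $\binom N{(N-n)/2}$ edges at each
$x=x_n$ with $n\geq1$, and each of these splits into two, with opposite
spirals, for $x<x_n$. For even $N$ a further $\binom N{N/2}$ edges
appear for $x<x_2$. The positive solutions span all $2^N$ dimensions
exactly when $x<x_1$ for odd $N$, or $x<x_2$ for even $N$.

\section{Reduction to first order}\label{sec:first}
\subsection{Dunkl operators}\label{sec:dunkl}
Extend $u\in{\cal S}_N$ to a symmetric function on the disjoint union of
the $N!$ permuted copies of $X_N$. On functions on this set, let
$P_{jk}$ exchange $\theta_j$ and $\theta_k$, and let
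\[
T_j=\partial_j+b\sum_{k\neq j}c_{jk}(1-P_{jk})\,.
\]
Conjugation by a permutation permutes the $T_j$. We use one known fact
\cite{Heckman,Poly}: each commutator $[T_j,T_k]$ is a linear combination
of permutations with constant coefficients. Since $u$ is symmetric,
$T_ju=\partial_ju$ and $P_{jk}\partial_ju=\partial_ku$. Hence
(\ref{bpz}) says simply that
\[
T_j^2u=s_Nu\,.
\]

Let $W$ be the span of all the functions $T_{j_1}\cdots T_{j_d}u$,
$d\geq0$. It is invariant under permutations and under the $T_j$.
Reordering a word of length $d$ changes it by words of length $d-2$,
because the permutations which arise can be moved to the right, where
they fix $u$. If a letter occurs twice, both copies can be moved to the
right and replaced by $s_N$. By induction on $d$, every word is a
combination of the $2^N$ ordered products $T_Iu$,
$I\subset\{1,\ldots,N\}$. The coefficients are polynomials in $x$ which
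do not depend on $u$.

For $\theta\in X_N$, let $F$ be the linear form on $W$ given by
$F(f)=f(\theta)$. By the definition of $T_j$,
\begin{equation}\label{kz}
\partial_jF(f)=F(\Gamma_jf)\,,\qquad
\Gamma_j=A_j-b\sum_{k\neq j}c_{jk}(1-P_{jk})\,,
\end{equation}
where $A_j$ is the constant matrix by which $T_j$ acts on $W$, and the
$c_{jk}$ are now numbers evaluated at $\theta$. So $u$ and its first
derivatives are components of a solution of the KZ-type system
(\ref{kz}). If $F$ vanishes at one point $\theta^0$ it vanishes
everywhere. Hence the map $u\mapsto\big(T_Iu(\theta^0)\big)_I$ is
injective, and $\dim{\cal S}_N\leq2^N$.

\subsection{Solutions from a spin chain}\label{sec:spin}
To produce solutions we use an explicit system of the same form. Fix
$N=n+2m$ and a number $a$ with $a^2=s_n$. Let $W_{N,m}$ be the space of
complex functions of occupation numbers $\eta\in\{0,1\}^N$ with
$\sum_j\eta_j=m$. Let $P_{jk}$ now exchange $\eta_j$ and $\eta_k$, and
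take in (\ref{kz})
\[
A_j=a(1-2\eta_j)+ib\sum_{k\neq j}(\eta_k-\eta_j)P_{jk}\,.
\]

This is the trigonometric KZ equation for spins $\frac12$, and we recall
why it is integrable. Clearly $\partial_k\Gamma_j=\partial_j\Gamma_k$.
Up to a scalar term, $\Gamma_j=-2a\eta_j+b\sum_kr_{jk}$, where
$r_{jk}=\big(c_{jk}+i(\eta_k-\eta_j)\big)P_{jk}=-r_{kj}$ commutes with
$\eta_j+\eta_k$. Multiplying out and using (\ref{cot}),
\[
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]
={\bf1}_{\eta_1=\eta_2=\eta_3}\,(P_{12}P_{23}-P_{23}P_{12})=0\,.
\]
Therefore $[\Gamma_j,\Gamma_k]=0$, and there are $\binom Nm$ independent
solutions $F$ on $X_N$. Let ${\cal E}_{N,n}(a)$ be the space of the
functions $u=F(1)$, where $1$ is the constant function of $\eta$.

{\bf Lemma 3.1.} {\em Every $u\in{\cal E}_{N,n}(a)$ satisfies
(\ref{bpz}) and $Ru=nau$. If $a$ is real, or imaginary with $|a|<b$,
then $\dim{\cal E}_{N,n}(a)=\binom Nm$.}

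{\em Proof.} We have $\sum_j\Gamma_j=na$, which gives $Ru=nau$. Since
$\partial_ju=F(A_j1)$ and $P_{jk}A_j1=A_k1$, we also have
$M_ju=F(A_j^21)$. Now
\[
A_j\eta_j=-a\eta_j+ibm(1-\eta_j)\,,\qquad
A_j(1-\eta_j)=a(1-\eta_j)-ib(N-m)\eta_j\,.
\]
This $2\times2$ matrix is traceless, and its square is
$a^2+b^2m(N-m)$, which equals $s_N$ by (\ref{sdiff}). So $M_ju=s_Nu$.

It remains to show that $F(1)\equiv0$ implies $F\equiv0$. Let $V_d$ be
the space of polynomials in $\eta$ of degree at most $d$. If $F$
vanishes on $V_d$ for all $\theta$, then by (\ref{kz}) it vanishes on
$A_jV_d$. For a monomial $\eta_I$ with $|I|=d$ and $j\notin I$,
\[
A_j\eta_I=-\big(2a+ib(N-2d)\big)\,\eta_j\eta_I\quad\text{modulo }V_d\,.
\]
For $d<m$ we have $N-2d\geq2$, so the coefficient is not zero. Thus $F$
vanishes on $V_{d+1}$, and finally on $V_m=W_{N,m}$. \hfill$\Box$

\subsection{The spectrum of rotations}
The next statement, and the device of polynomial continuation used to
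prove it, are due to Huang and Wu \cite{HW}. We include the short proof.

{\bf Lemma 3.2.} {\em Every eigenvalue of $R^2$ on ${\cal S}_N$ is one
of the numbers $n^2s_n$, $n=N,N-2,\ldots$.}

{\em Proof.} Since $Ru=\sum_jT_ju$, the injection of
Sec.~\ref{sec:dunkl} intertwines $R$ with a $2^N\times2^N$ matrix whose
entries are polynomials in $x$. For $x<x_0$ the spaces
${\cal E}_{N,n}(\pm\sqrt{s_n})$, with only one sign taken for $n=0$,
belong to distinct eigenvalues of $R$, and their dimensions add up to
$2^N$. The characteristic polynomial of the matrix is then a fixed
product of factors $\omega^2-n^2s_n$ and, for even $N$, $\omega$. This
identity is polynomial in $x$, so it holds for all $x$. \hfill$\Box$

\section{Fusion of boundary points}\label{sec:fusion}
In this section $F$ is a solution of (\ref{kz}) of either of the two
kinds above. We give $W$ an inner product invariant under permutations,
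so that $\Pi_{jk}=\frac12(1-P_{jk})$ is an orthogonal projection.

\subsection{The current is bounded}
{\bf Lemma 4.1.} {\em $wF$ is bounded on every bounded subset of $X_N$.
In particular, so are $wu$ and $w\nabla u$ for every $u\in{\cal S}_N$.}

{\em Proof.} Move along the straight segment from a fixed $\theta^0$ to
$\theta$, with parameter $t\in[0,1]$, and put
$L_{jk}(t)=\ln\sin\big((\theta_k-\theta_j)/2\big)\leq0$ for $j<k$. By
(\ref{kz}),
\[
\dot F=F\circ\Big(\sum_j\dot\theta_jA_j
-\beta\sum_{j<k}\dot L_{jk}\,\Pi_{jk}\Big)\,.
\]
Since $0\leq\Pi_{jk}\leq1$, for $F\neq0$ we get
\[
\frac d{dt}\ln|F|\leq\text{const}+\beta\sum_{j<k}\max(-\dot L_{jk},0)\,.
\]
Each $L_{jk}$ is concave and non-positive, so its total decrease is at
most $-L_{jk}(1)$. Integrating gives
$|F(\theta)|\leq\text{const}\cdot\Psi_N(\theta)^{-\beta}$.
\hfill$\Box$

\subsection{A single pair}\label{sec:single}
{\bf Lemma 4.2.} {\em Let $u\in{\cal S}_N$. At the $j$th wall
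$\delta^\beta u\to0$, and the limit (\ref{ell}) exists, both locally
uniformly. The map $\ell_j$ takes ${\cal S}_N$ to ${\cal S}_{N-2}$ and
commutes with $R$. If $u\geq0$ then $\ell_ju\geq0$.}

{\em Proof.} We have $\partial_\delta=\frac12(\partial_{j+1}-\partial_j)$
and $\partial_\xi=\partial_j+\partial_{j+1}$. With $\Pi=\Pi_{j,j+1}$,
(\ref{kz}) gives
\begin{equation}\label{normal}
\partial_\delta F=F\circ\big(-\beta\,\Pi/\delta+B\big)\,,
\end{equation}
where $B$ is analytic at $\delta=0$. The matrices for the tangential
derivatives $\partial_\xi$ and $\partial_p$ are analytic there too. Put
$H=\delta^\beta F$, which is bounded by Lemma~4.1. Then
\begin{equation}\label{split}
\partial_\delta(H\circ\Pi)=H\circ B\Pi=O(1)\,,\qquad
\partial_\delta\big(F\circ(1-\Pi)\big)=O(\delta^{-\beta})\,.
\end{equation}
The first equation shows that $H\circ\Pi$ converges. The second, with
$\beta\geq1$, shows that $H\circ(1-\Pi)=O(\delta|\ln\delta|)$. So $H$
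converges locally uniformly to a limit $H_0$ which vanishes on symmetric
vectors, and by (\ref{kz}) all its tangential derivatives converge as
well.

Now $u$ is a component of $F$ along a symmetric vector, and
$\partial_\delta u$ is a component along an antisymmetric one. Hence,
for some smooth function $\Phi$ on the wall,
\[
\delta^\beta u\to0\,,\qquad\delta^\beta\partial_\delta u\to-\Phi\,,
\qquad\delta^{\beta+1}\partial_\delta^2u\to\beta\Phi\,.
\]
The first two limits may be differentiated tangentially, and the third
holds because $\partial_\delta(\delta^\beta\partial_\delta u)$ is
bounded. If $\Phi<0$ somewhere then $u\to-\infty$ there, since
$\delta^{-\beta}$ is not integrable. This proves the last assertion.

Write $c_p=\cot\big((\theta_p-\xi)/2\big)$. Multiplying
$(M_{j+1}-M_j)u=0$ by $\delta^\beta$ and letting $\delta\to0$ gives
$\partial_\xi\Phi=b\sum_pc_p\,\Phi$. This says that
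$\tilde u=\rho^{2b}\Phi=\ell_ju$ is independent of $\xi$. Since $R$ is
tangential and $R\rho=0$, it commutes with $\ell_j$.

Next let $l$ be one of the remaining points. The terms of $M_l$ which
involve the pair are
\[
b\,(c_{lj}+c_{l,j+1})\big(\partial_l-\tfrac12\partial_\xi\big)
+b\,(c_{lj}-c_{l,j+1})\,\partial_\delta\,,
\]
and $c_{lj}-c_{l,j+1}=-\frac12\delta(1+c_l^2)+O(\delta^3)$. Applying
$\delta^\beta\partial_\delta$ to $M_lu=s_Nu$ and taking the limit, we
find
\[
\Big(\partial_l^2+b\sum_{p\neq l}c_{lp}(\partial_l-\partial_p)
+bc_l(2\partial_l-\partial_\xi)
+\tfrac12b(\beta-1)(1+c_l^2)\Big)\Phi=s_N\Phi\,.
\]
Substitute $\Phi=\rho^{-2b}\tilde u$. The terms $c_l\partial_l\tilde u$
cancel, and the coefficient of the undifferentiated $\tilde u$ on the
left is
\[
b^2c_l^2+\tfrac12b\beta(1+c_l^2)-3b^2c_l^2
-b^2\sum_{p\neq l}\big(c_{lp}(c_l-c_p)+c_lc_p\big)\,.
\]
By (\ref{cot}) each of the $N-3$ summands equals $-1$. The total is
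therefore $(N-1)b^2=s_N-s_{N-2}$, and $\tilde u$ satisfies (\ref{bpz})
for $N-2$ points. \hfill$\Box$

\subsection{Two pairs}
{\bf Lemma 4.3.} {\em If $(j,j+1)$ and $(k,k+1)$ are disjoint pairs,
then $\ell_k\ell_j=\ell_j\ell_k$, where the pairs keep their original
labels.}

{\em Proof.} Let $\delta'$ and $\Pi'$ refer to the second pair. Work
near a point where $\delta=\delta'=0$ and nothing else collides, and put
$H=(\delta\delta')^\beta F$, which is bounded. As in (\ref{split}),
$H\circ\Pi\Pi'$ has bounded derivatives in both $\delta$ and $\delta'$,
while $H\circ(1-\Pi)=O(\delta|\ln\delta|)$ and
$H\circ(1-\Pi')=O(\delta'|\ln\delta'|)$. So $H$ has a joint limit as
$(\delta,\delta')\to0$.

We have $\partial_{\delta'}u=F(f)$ for a vector $f$ with $\Pi f=0$.
By (\ref{normal}),
$(\delta\delta')^\beta\partial_\delta\partial_{\delta'}u=H(Bf)$, so this
too has a joint limit. By Lemma~4.2 its two iterated limits are
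$\ell_k\ell_ju$ and $\ell_j\ell_ku$, each multiplied by two factors of
the form $\rho^{-2b}$. The product of these factors is the same in
either order. \hfill$\Box$

\subsection{Fusion in the spin chain}
{\bf Lemma 4.4.} {\em For $N>n$, $\ell_j$ maps ${\cal E}_{N,n}(a)$ into
${\cal E}_{N-2,n}(a)$.}

{\em Proof.} For $f\in W_{N-2,m-1}$, regarded as a function of the
remaining occupation numbers, put $\iota f=(\eta_{j+1}-\eta_j)f$. For a
remaining point $l$,
\[
(P_{lj}+P_{l,j+1})\,\iota f=\iota f\,,\qquad
\big((\eta_j-\eta_l)P_{lj}+(\eta_{j+1}-\eta_l)P_{l,j+1}\big)\,\iota f=0\,.
\]
The first identity holds because a totally antisymmetric function of
three two-valued variables is zero. In the second, both terms contain
the factor $(\eta_j-\eta_l)(\eta_{j+1}-\eta_l)$. This vanishes unless
$\eta_j=\eta_{j+1}$, and in that case they cancel.

It follows that on the wall
$\Gamma_l\,\iota=\iota\,(\tilde\Gamma_l-bc_l)$, where $\tilde\Gamma_l$
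is the matrix for $N-2$ points. Hence, at fixed $\xi$,
$\tilde F(f)=\rho^{2b}H_0(\iota f)$ solves (\ref{kz}) for $N-2$ points.
Finally $\frac12(A_{j+1}-A_j)1=-(a+\frac12ibN)\,\iota1$, so
$\ell_ju=(a+\frac12ibN)\tilde F(1)$. This holds on an open subset of
$X_{N-2}$, and so everywhere by analyticity. \hfill$\Box$

\section{Positivity}\label{sec:pos}
\subsection{A maximum principle}
Let $N\geq2$ and $\bar\theta=N^{-1}\sum_j\theta_j$. Each slice
$\Sigma_t=X_N\cap\{\bar\theta=t\}$ is a bounded simplex, with one face
in each wall. From now on $\nabla$ is the gradient within a slice. Since
$Rw=0$, (\ref{cs}) becomes
\begin{equation}\label{slice}
\nabla\cdot(w\nabla u)=w\,\Lambda u\,,\qquad\Lambda=Ns_N-R^2/N\,.
\end{equation}

Let $\Sigma^\epsilon$ be the smaller, similar, simplex on which all the
gaps $\theta_{j+1}-\theta_j$ are at least $\epsilon$. On its $j$th face
the outward normal derivative is $\partial_\nu=-\sqrt2\,\partial_\delta$.
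By Lemma~4.1, $w\partial_\nu u$ is bounded uniformly in $\epsilon$. By
Lemma~4.2, at interior points of the face,
\begin{equation}\label{flux}
w\,\partial_\nu u\ \to\ \sqrt2\,\rho^{3\beta/2}\,\Psi_{N-2}^\beta\;\ell_ju
\qquad(\epsilon\to0)\,.
\end{equation}
Let $J_u$ be the finite signed measure on $\partial\Sigma_t$ with this
density on the $j$th face. Limits of boundary integrals may be taken by
dominated convergence, so multiple collisions contribute nothing.

{\bf Lemma 5.1.} {\em Let $u\in{\cal S}_N$.

(a) $\int_{\Sigma_t}w\,\Lambda u=J_u(\partial\Sigma_t)$.

(b) If $\Lambda u=Eu$ with $E>0$, and all $\ell_ju\geq0$, then $u\geq0$.
In particular, if all $\ell_ju=0$ then $u=0$.

(c) If $\Lambda u=0$ and all $\ell_ju=0$, then $u$ is constant on each
slice.}

{\em Proof.} For a bounded smooth function $g$, (\ref{slice}) gives
\[
\int_{\Sigma^\epsilon}w\,g(u)\,\Lambda u
+\int_{\Sigma^\epsilon}w\,g'(u)|\nabla u|^2
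=\int_{\partial\Sigma^\epsilon}g(u)\,w\,\partial_\nu u\,.
\]
Taking $g=1$ gives (a). For (b), take $g$ non-decreasing, with values in
$[-1,0]$, and negative exactly on the negative axis. The right side is
at most the integral of the negative part of $w\partial_\nu u$, which
tends to zero. So $E\int w\,g(u)u\leq0$. But the integrand is
non-negative, and is positive wherever $u<0$. For (c), take $g=\tanh$.
The right side tends to zero, and hence $\nabla u=0$. \hfill$\Box$

{\bf Lemma 5.2.} {\em If $s_N\geq0$, $u\in{\cal S}_N$ and all
$\ell_ju=0$, then $u=\phi(\bar\theta)$ with $\phi''=N^2s_N\phi$.}

{\em Proof.} These $u$ form a finite-dimensional space, invariant under
$\Lambda$. By Lemma~3.2 the eigenvalues of $\Lambda$ have the form
$(N^2s_N-n^2s_n)/N$, which is real and non-negative. Positive
eigenvalues are excluded by (b), so $\Lambda$ is nilpotent on this
space. If $\Lambda^2u=0$, then $\Lambda u$ is constant on each slice by
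(c) and has zero integral by (a), so $\Lambda u=0$. Hence $\Lambda$
vanishes on the whole space, and (c) completes the proof. \hfill$\Box$

\subsection{Construction of the pure solutions}\label{sec:construct}
We now prove Theorem~1(i). Fix an admissible sector. If $n\geq1$ put
$a=\mu/\kappa$. If $n=0$ let $a$ be a square root of $s_0$; the
condition $x<x_2$ is equivalent to $s_0>-b^2$. In both cases Lemma~3.1
applies, and $R=n\mu/\kappa$ on ${\cal E}_{N,n}(a)$. For $N>n$,
$\Lambda$ acts on any solution with this eigenvalue of $R$ as the number
\begin{equation}\label{E}
E=(N^2s_N-n^2s_n)/N>0\,.
\end{equation}

We show by induction on $N$ that the $u_{\alpha,\mu}$ exist and form a
basis of ${\cal E}_{N,n}(a)$. This is clear for $N=n$. Let $N>n$ and
$u\in{\cal E}_{N,n}(a)$. By Lemma~4.4, each $\ell_ju$ is a combination
of pure solutions on $N-2$ points. Given a pattern $\alpha$, choose a
short link $j$, and let $\lambda_\alpha(u)$ be the coefficient of
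$u_{\alpha/j,\mu}$ in $\ell_ju$. Another short link $k$ gives the same
number, because both are equal to the coefficient of
$u_{\alpha/j/k,\mu}$ in $\ell_k\ell_ju=\ell_j\ell_ku$. Thus, for every
$j$,
\begin{equation}\label{coeff}
\ell_ju=\sum_{\alpha\text{ with short link }j}
\lambda_\alpha(u)\,u_{\alpha/j,\mu}\,.
\end{equation}

If all the $\lambda_\alpha(u)$ vanish then $u=0$, by Lemma~5.1(b)
applied to its real and imaginary parts. There are $\binom Nm$ of these
linear forms, which is the dimension of ${\cal E}_{N,n}(a)$. They
therefore have a dual basis $u_{\alpha,\mu}$, and by (\ref{coeff}) it
satisfies (\ref{pure}).

The rest follows from Lemma~5.1(b). All the $\ell_j$ annihilate the
imaginary part of $u_{\alpha,\mu}$, so $u_{\alpha,\mu}$ is real. All the
$\ell_ju_{\alpha,\mu}$ are non-negative by induction, so
$u_{\alpha,\mu}\geq0$, and being non-zero it is strictly positive.
Finally, the difference of two solutions of (\ref{pure}) is annihilated
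by all the $\ell_j$, so it vanishes. \hfill$\Box$

\subsection{Completeness}
It remains to prove Theorem~1(ii). The pure solutions are independent
within each sector, and different sectors have different eigenvalues of
$R$, so they are all independent. Every sum (\ref{cone}) is
non-negative. We prove the converse by induction in steps of two. For
$N=0$ the non-negative solutions are the non-negative multiples of $1$.
For $N=1$ the equation is $u''=s_1u$ on the whole line, and the
assertion is elementary.

Let $N\geq2$ and $u\geq0$. By Lemma~4.2 all $\ell_ju\geq0$. Put
$U(t)=\int_{\Sigma_t}wu\geq0$. This is a linear functional of $e^{tR}u$
on the finite-dimensional space ${\cal S}_N$, so it is smooth, and
Lemma~5.1(a) gives
\begin{equation}\label{U}
N^2s_NU(t)-U''(t)=N\,J_u(\partial\Sigma_t)\geq0\,.
\end{equation}

Suppose first that $x\geq x_N$, so that $s_N\leq0$. Then $U$ is concave
and non-negative on the whole line, hence constant, and both sides of
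(\ref{U}) must vanish. If $x>x_N$ this gives $U=0$, so $u=0$. If $x=x_N$
it gives $\ell_ju=0$ for all $j$. By Lemma~5.2, $u$ is then an affine
function of $\bar\theta$, and being non-negative it is constant. This is
the assertion, since no sector is admissible for $x>x_N$, and only
$(N,0)$ is admissible at $x=x_N$.

Now suppose that $x<x_N$. By induction, each $\ell_ju$ is a non-negative
combination of pure solutions from admissible sectors. (When $N=2$, the
sector $n=0$ is admissible because $x<x_2$.) For patterns with $n<N$
legs, let $\lambda_{\alpha,\mu}\geq0$ be the coefficient of
$u_{\alpha/j,\mu}$ in $\ell_ju$. As in Sec.~\ref{sec:construct},
Lemma~4.3 shows that this does not depend on the short link $j$. So all
the $\ell_j$ annihilate
$u-\sum_{n<N}\lambda_{\alpha,\mu}u_{\alpha,\mu}$, and Lemma~5.2 gives
\[
u=\lambda_+e^{N\sqrt{s_N}\,\bar\theta}
+\lambda_-e^{-N\sqrt{s_N}\,\bar\theta}
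+\sum_{n<N}\lambda_{\alpha,\mu}u_{\alpha,\mu}\,.
\]
The two exponentials are the pure solutions with $N$ legs. Under a
rotation through $t$, each of the other terms is multiplied by
$e^{n\mu t/\kappa}$, where $|n\mu/\kappa|<N\sqrt{s_N}$. Letting
$t\to\pm\infty$ shows that $\lambda_\pm\geq0$. This completes the proof
of Theorem~1. \hfill$\Box$

\section{Multiple SLEs}\label{sec:sle}
\subsection{The list of commuting systems}
Dub\'edat's commutation relations \cite{Dub}, in the radial form given
in \cite{KWW,Zhang} and \cite[Appendix~A]{HW}, say the following.
Conformally invariant, locally commuting systems of $N\geq2$ radial
SLE$_\kappa$ correspond to the positive functions $C$ on $X_N$, taken up
to a constant factor, which satisfy $G_jC=xC$ and $RC=\omega C$ for some
real $x$ and $\omega$. The driving function of the $j$th curve has drift
$\kappa\,\partial_j\ln C$.

A sum (\ref{cone}) is an eigenfunction of $R$ only if it involves a
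single sector. We therefore have the

{\bf Corollary.} {\em For $0<\kappa\leq8$, these systems form a disjoint
union of simplices. There is one simplex for each $n=N,N-2,\ldots$ with
$n\geq1$ and each $\mu\in\mathbb R$. If $N$ is even, there is also one
with $n=0$ for each $x<1-\kappa/8$. The vertices of each simplex are the
$\binom N{(N-n)/2}$ functions $C=\Psi_N^{2/\kappa}u_{\alpha,\mu}$.}

For $N=2$ and $\kappa<8$ these are the two families of \cite{KWW}.

\subsection{What the labels mean}
If all the curves are grown at the same rate, the driving functions
associated with a positive solution $u$ satisfy
\begin{equation}\label{sde}
d\theta_j=\sqrt\kappa\,dB^j_t
+\Big(2\sum_{k\neq j}c_{jk}+\kappa\,\partial_j\ln u\Big)dt\,,
\end{equation}
up to the time $\zeta$ at which they leave $X_N$. For $u=1$ this is
Dyson's Brownian motion, for which $\zeta=\infty$ almost surely when
$\beta\geq1$ \cite{CL}.

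{\bf Theorem 2.} {\em Start (\ref{sde}) at any $\theta^0\in X_N$. For a
positive solution (\ref{cone}), its law is the mixture of the laws for
the pure solutions, with probabilities
$\lambda_{\alpha,\mu}u_{\alpha,\mu}(\theta^0)/u(\theta^0)$.

If $u=u_{\alpha,\mu}$ and $n=N$, the process is Dyson's Brownian motion
rotating at the rate $\mu$. If $u=u_{\alpha,\mu}$ and $n<N$, then almost
surely $\zeta$ is finite, the angles converge as $t\to\zeta$, and
exactly one pair of them collides. This pair is a short link of
$\alpha$.}

{\em Proof.} By (\ref{cs}) and Girsanov's theorem, on the event
$t<\zeta$ the law has density
$e^{-N(x_N-x)t}\,u(\theta(t))/u(\theta^0)$ with respect to Dyson's
process. This gives the first statement. The case $n=N$ is evident from
(\ref{sde}).

Let $u=u_{\alpha,\mu}$ with $n<N$. Then $\bar\theta$ is a Brownian
motion with constant drift. The relative angles
$y_j=\theta_j-\bar\theta$ form an independent diffusion on $\Sigma_0$,
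with generator
\[
{\cal L}\phi=\frac\kappa2\Big(w^{-1}\nabla\cdot(w\nabla\phi)
+2\nabla\ln u\cdot\nabla\phi\Big)\,.
\]
By (\ref{slice}) and (\ref{E}), its density with respect to the relative
Dyson process is $e^{-\kappa Et/2}u(y(t))/u(y(0))$. The latter process
is conservative, and is reversible with respect to $w\,dy$.

Rescale $u$ so that $\pi=wu\,dy$ is a probability measure on $\Sigma_0$,
which is possible by Lemma~4.1, and start $y$ with the law $\pi$. By
reversibility, the law of $y(t)$ on the event $t<\zeta$ is
$e^{-\kappa Et/2}\pi$. In particular $\zeta$ is exponentially
distributed, and so is finite.

Let $\phi$ be a real symmetric trigonometric polynomial. Then
$c_{jk}(\partial_j-\partial_k)\phi$ is bounded, so by Lemma~4.1
$wu\,{\cal L}\phi$ is bounded. Hence
$\int_0^\zeta|{\cal L}\phi(y(t))|\,dt$ has finite mean. By Ito's formula
$\phi(y(t))$ converges as $t\to\zeta$, and the mean of its limit is
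\begin{equation}\label{dynkin}
\int\phi\,d\pi+\frac2{\kappa E}\int{\cal L}\phi\,d\pi\,.
\end{equation}
A point of the closed simplex $\overline\Sigma_0$ is determined by the
unordered collection of the $e^{iy_j}$, so finitely many such $\phi$
separate its points. Thus $y(t)$ itself has a limit $y(\zeta)$.

Next, by (\ref{slice}),
\[
\frac2\kappa\,wu\,{\cal L}\phi
=\nabla\cdot\big(wu\nabla\phi+\phi\,w\nabla u\big)-E\,wu\,\phi\,.
\]
Integrate this over $\Sigma^\epsilon$ and let $\epsilon\to0$. Since $wu$
is bounded and vanishes at the walls, only the current (\ref{flux})
survives on the boundary, and (\ref{dynkin}) becomes
\[
\big\langle\phi(y(\zeta))\big\rangle=E^{-1}\int\phi\,dJ_u\,.
\]
These $\phi$ are dense in the continuous functions on
$\overline\Sigma_0$, so the law of $y(\zeta)$ is $J_u/E$. By
(\ref{flux}) and (\ref{pure}), it is carried by the interiors of the
faces $j$ which are short links of $\alpha$.

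This proves the claim for almost every starting point. From an arbitrary
starting point, $y(t)$ has a density on the event $t<\zeta$. By the
Markov property, the claim then holds with probability at least
${\rm Pr}(t<\zeta)$, which tends to 1 as $t\to0$. \hfill$\Box$

If the colliding pair is removed and the process restarted with
$\ell_ju=u_{\alpha/j,\mu}$, the theorem applies again. The arcs of
$\alpha$ are thus closed one at a time, after which the $n$ remaining
points perform Dyson's Brownian motion, rotating at the rate $\mu$.

\section{Related ideas}
\subsection{Beyond $\kappa=8$}
The range of $\kappa$ in Theorem~1 cannot be extended. For $N=2$, the
function
\[
u=\sin^{1-\beta}\big((\theta_2-\theta_1)/2\big)
\]
is a positive solution with $x=0$, for every $\kappa$. When $\kappa>8$
we have $x_2=1-\kappa/8<0$, so it violates the bound $x\leq x_N$. The
reason is that $\delta^{-\beta}$ is then integrable, and positivity no
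longer fixes the sign of $\ell_ju$. We have not determined the cone in
that regime.

\subsection{Global curves}
The Corollary concerns the local laws of the curves, and Theorem~2 their
driving functions. We make no claim about the continuity of the traces
up to the collision time. For $\kappa\leq4$, Huang and Wu \cite{HW} have
constructed global systems of curves with positive partition functions,
and by Theorem~1 these functions are non-negative combinations of the
$\Psi_N^{2/\kappa}u_{\alpha,\mu}$. For $4<\kappa\leq8$ the partition
functions are now available for every pattern, and it would be natural
to use them to construct the corresponding global measures.

\begin{thebibliography}{99}
\bibitem{Schramm} O.~Schramm, Scaling limits of loop-erased random walks
and uniform spanning trees, Israel J. Math. {\bf 118} (2000) 221.
\bibitem{CardyCS} J.~Cardy, Stochastic Loewner evolution and Dyson's
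circular ensembles, J. Phys. A {\bf 36} (2003) L379;
Calogero-Sutherland model and bulk-boundary correlations in conformal
field theory, Phys. Lett. B {\bf 582} (2004) 121.
\bibitem{Cardy} J.~Cardy, SLE for theoretical physicists, Ann. Phys.
{\bf 318} (2005) 81.
\bibitem{HL} V.~O.~Healey and G.~F.~Lawler, $N$-sided radial
Schramm-Loewner evolution, Probab. Theory Relat. Fields {\bf 181} (2021)
451.
\bibitem{HPW} C.~Huang, E.~Peltola and H.~Wu, Multiradial SLE with
spiral: resampling property and boundary perturbation, arXiv:2509.22045.
\bibitem{DC} B.~Doyon and J.~Cardy, Calogero-Sutherland eigenfunctions
with mixed boundary conditions and conformal field theory correlators,
J. Phys. A {\bf 40} (2007) 2509.
\bibitem{Dub} J.~Dub\'edat, Commutation relations for Schramm-Loewner
evolutions, Comm. Pure Appl. Math. {\bf 60} (2007) 1792.
\bibitem{BBK} M.~Bauer, D.~Bernard and K.~Kyt\"ol\"a, Multiple
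Schramm-Loewner evolutions and statistical mechanics martingales,
J. Stat. Phys. {\bf 120} (2005) 1125.
\bibitem{KWW} E.~Krusell, Y.~Wang and H.~Wu, Commutation relations for
two-sided radial SLE, arXiv:2405.07082.
\bibitem{FW} Y.~Feng and H.~Wu, Radial BPZ equations and partition
functions of FK-Ising interfaces conditional on one-arm event,
arXiv:2411.16051.
\bibitem{Zhang} J.~Zhang, Multiple radial SLE($\kappa$) and quantum
Calogero-Sutherland system, arXiv:2505.14762.
\bibitem{HW} C.~Huang and H.~Wu, Classification of commutation relation
for multi-radial SLE, arXiv:2609.19739.
\bibitem{Heckman} G.~J.~Heckman, An elementary approach to the
hypergeometric shift operators of Opdam, Invent. Math. {\bf 103} (1991)
341.
\bibitem{Poly} A.~P.~Polychronakos, Exchange operator formalism for
integrable systems of particles, Phys. Rev. Lett. {\bf 69} (1992) 703.
\bibitem{Matsuo} A.~Matsuo, Integrable connections related to zonal
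spherical functions, Invent. Math. {\bf 110} (1992) 95.
\bibitem{Cherednik} I.~Cherednik, Integration of quantum many-body
problems by affine Knizhnik-Zamolodchikov equations, Adv. Math.
{\bf 106} (1994) 65.
\bibitem{CHW} M.~Chen, C.~Huang and H.~Wu, Classification of commutation
relation for multi-chordal SLE, arXiv:2610.04362.
\bibitem{FK} S.~M.~Flores and P.~Kleban, A solution space for a system
of null-state partial differential equations, Parts 1--4, Commun. Math.
Phys. {\bf 333} (2015).
\bibitem{KP} K.~Kyt\"ol\"a and E.~Peltola, Pure partition functions of
multiple SLEs, Commun. Math. Phys. {\bf 346} (2016) 237.
\bibitem{Kato} T.~Kato, Schr\"odinger operators with singular
potentials, Israel J. Math. {\bf 13} (1972) 135.
\bibitem{CL} E.~C\'epa and D.~L\'epingle, Brownian particles with
electrostatic repulsion on the circle: Dyson's model for unitary random
matrices revisited, ESAIM Probab. Stat. {\bf 5} (2001) 203.
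\end{thebibliography}

\end{document}
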